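\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\newenvironment{claimproof}{\begin{proof}\renewcommand{\qedsymbol}{$\lrcorner$}}{\end{proof}}

\newcommand{\FF}{\mathbb F}
\newcommand{\CU}{\mathcal U}
\newcommand{\CP}{\mathcal P}
\newcommand{\CN}{\mathcal N}
\DeclareMathOperator{\Br}{Br}

\title{The Weisfeiler--Leman Dimension of Locally Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The Weisfeiler--Leman (WL) dimension of a graph is the least $k$ for which the $k$-dimensional WL algorithm tells it apart from all non-isomorphic graphs. For planar graphs, the dimension was recently shown to be $2$. For graphs of Euler genus $g$, it grows linearly with $g$.

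We show that this growth is governed by the face-width of the embedding, and we locate the threshold at which it disappears. If a graph is embedded in a surface of Euler genus $g$ with face-width at least $(2+o(1))\log g/\log\log g$ and at least an absolute constant, then $3$-WL identifies it. In particular, on every surface, all sufficiently locally planar graphs have WL dimension at most $3$. The best previous bound for them was linear in $g$. The threshold is optimal up to a constant factor: at face-width $\varepsilon\log g/\log\log g$, there are $3$-connected graphs of WL dimension $\Omega(g^{1-32\varepsilon})$.
\end{abstract}

\section{Introduction}

The Weisfeiler--Leman (WL) algorithm \cite{WL68} tries to tell two graphs apart by counting local configurations. Its $k$-dimensional version, $k$-WL, colors the $k$-tuples of vertices and refines the colors until they are stable. It \emph{identifies} a graph $G$ if it distinguishes $G$ from every non-isomorphic graph, and the least such $k$ is the \emph{WL dimension} of $G$. The same number arises elsewhere. A graph has dimension at most $k$ if and only if it is definable in the counting logic $C^{k+1}$ \cite{CFI92,IL90}, and if and only if it is determined by the homomorphism counts from graphs of treewidth at most $k$ \cite{DGR18,Dvo10}.

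Planar graphs have been the main test case for this parameter. Grohe \cite{Gro98} showed that their dimension is finite, and Kiefer, Ponomarenko, and Schweitzer \cite{KPS19} lowered the bound to $3$. Kiefer and Neuen proved that $2$-WL sees the decomposition into $3$-connected components \cite{KN22a}, and they classified the subgraphs formed by its edge colors in $3$-connected planar graphs \cite{KN22b}. Starting from this classification, Garc\'ia, Montealegre, R\'ios-Wilson, and Valenzuela \cite{GMRV26} have now shown that the dimension is exactly $2$.

A second line of work concerns other surfaces. The dimension is finite on every surface \cite{Gro00}, and indeed on every proper minor-closed class \cite{Gro17}. Grohe and Kiefer \cite{GK19} proved the bound $4g+3$ for Euler genus $g$. A linear bound cannot be avoided, because the graphs of Cai, F\"urer, and Immerman \cite{CFI92} have dimension linear in their number of edges.

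In topological graph theory, a planar theorem that fails on a surface often becomes true again for \emph{locally planar} embeddings. These are the embeddings of large \emph{face-width}, where every non-contractible closed curve meets the graph many times. Examples are the five-color theorem \cite{Tho93} and Whitney's theorem on unique embeddings. The latter holds from face-width $O(\log g/\log\log g)$ on, by results of Mohar \cite{Moh95} and of Seymour and Thomas \cite{ST96}, while no constant face-width suffices \cite{Arc92}. To our knowledge, no bound on the WL dimension of locally planar graphs was known that is independent of the genus.

\paragraph{Our Contribution.}
We prove such a bound, and we determine up to a constant factor the face-width that it requires.

\begin{theorem}\label{thm:main}
There is a constant $w_0$ with the following property. Let $G$ be a graph embedded with face-width $w$ in a surface of Euler genus $g$, where
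\begin{equation}\label{eq:width}
 w\ge w_0\qquad\text{and}\qquad g<(w/50)^{w/2-2}.
\end{equation}
Then $3$-WL identifies $G$.
\end{theorem}

The graph compared with $G$ is arbitrary, and the algorithm is given neither the embedding nor the genus. Thus $G$ is defined by a sentence of $C^4$, and isomorphism to $G$ can be tested in time $O(n^4\log n)$ on all surfaces at once.

\begin{theorem}\label{thm:lower}
For all $k\ge1$ and $w\ge3$, there is a $3$-connected graph that $k$-WL does not identify and that embeds with face-width at least $w$ in a surface of Euler genus $O(k\cdot(4w)^{32w})$.
\end{theorem}

Let $\dim(g,w)$ be the largest WL dimension of a graph that embeds with face-width at least $w$ in a surface of Euler genus at most $g$. With natural logarithms, the two theorems give the following.

\begin{corollary}\label{cor:threshold}
Fix $\varepsilon>0$ and let $g$ be sufficiently large.
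\begin{enumerate}[label=(\Alph*)]
 \item If $w\ge(2+\varepsilon)\log g/\log\log g$, then $\dim(g,w)\le3$.
 \item If $w\le\varepsilon\log g/\log\log g$, then $\dim(g,w)=\Omega(g^{1-32\varepsilon})$.
\end{enumerate}
\end{corollary}

So the dimension stays at $g^{1-o(1)}$ as long as $w=o(\log g/\log\log g)$, and then drops to at most $3$. We do not decide whether $2$-WL already suffices above the threshold.

\paragraph{Towards the Faces of the Embedding.}
The main step for Theorem~\ref{thm:main} is to show that $3$-WL knows which vertices share a face. Faces may be arbitrarily long, so we recover them in rounds. In each round, some remaining face touches the other remaining faces in only a few places. Such a face lies in a planar neighborhood that can be defined from one of its vertices. We spend one variable on this vertex and apply the planar theorem of \cite{GMRV26} to the neighborhood. Once the faces are known, a Gauss--Bonnet argument finds two vertices that fix the whole graph.

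Defining faces inductively goes back to Grohe \cite{Gro00,Gro17}, where the number of variables depends on the surface. The growth estimate in Lemma~\ref{la:degenerate} is of the kind that underlies the uniqueness theorems \cite{Moh95,ST96}. The use of Tutte's spring embedding \cite{Tut63} for color refinement is from \cite{KPS19}. Theorem~\ref{thm:lower} realizes the construction of \cite{CFI92} on a surface. Its gadget is a Cayley graph of a matrix group, whose girth we bound in the manner of Margulis \cite{Mar82}.

\section{Preliminaries}

\subsection{Graphs}

\paragraph{Basics.}
Graphs are finite and simple. We write $G[X]$ for an induced subgraph, $N(X)$ for the set of neighbors of $X$ outside $X$, and $G/X$ for the result of contracting a connected set $X$. We often identify components, blocks, and faces with their vertex sets. An \emph{arc-colored} graph has colors on its vertices and on its ordered pairs of adjacent vertices. A partition of $V(G)$ is \emph{equitable} if any two vertices of the same class have equally many neighbors in each class. It is \emph{discrete} if all classes are singletons.

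\paragraph{Embedded Graphs.}
We follow \cite{MT01}. Surfaces are closed and connected, and embeddings are cellular. In Euler genus $g$, we have $|V|-|E|+|F|=2-g$. Any graph with $n\ge3$ vertices drawn in such a surface has at most $3n-6+3g$ edges. The \emph{face-width} is the least number of times that a non-contractible closed curve meets the graph. An embedding is \emph{polyhedral} if all degrees are at least $3$, all faces are bounded by cycles, and any two faces meet in nothing, a vertex, or an edge.

\begin{fact}[\cite{RV90}, {\cite[Chapter 5]{MT01}}]\label{fact:width}
Let $G$ be embedded with face-width $w\ge3$ in a surface $\Sigma$ other than the sphere.
\begin{enumerate}[label=(\alph*)]
 \item $G$ is not planar.
 \item $G$ is $3$-connected if and only if the embedding is polyhedral. In this case, every face is bounded by an induced non-separating cycle, and the faces at a vertex $x$ form a closed disc. Its boundary cycle is the \emph{link} of $x$.
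 \item Exactly one $3$-connected component $K$ of $G$ is non-planar, and $K$ embeds in $\Sigma$ with face-width $w$. Every component $C$ of $G-V(K)$ has at most two neighbors, and $G[C\cup N(C)]$ is planar even after joining them. The graph $K$ arises from $G[V(K)]$ by adding these edges.
\end{enumerate}
\end{fact}

Recall also that the faces of a $3$-connected planar graph are exactly its induced non-separating cycles \cite{Tut63}.

A \emph{face arc} is a curve inside one closed face. In a polyhedral embedding, the face-width is the least number of face arcs that form a non-contractible closed curve. The \emph{face-distance} of two vertices is the least number of face arcs needed to join them.

\subsection{The Weisfeiler--Leman Algorithm}

\paragraph{The Algorithm.}
Initially, $k$-WL colors each $k$-tuple by the isomorphism type of the ordered colored subgraph that it induces. It then refines the colors until they are stable. We need the following property of the final coloring $\chi$ of $3$-WL: the color $\chi(a,b,c)$ determines the multiset
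\begin{equation}\label{eq:stable}
 \{\!\{(\chi(t,b,c),\chi(a,t,c),\chi(a,b,t))\mid t\in V(G)\}\!\}.
\end{equation}
Shorter tuples are colored by repeating their last entry. The color of a tuple determines the colors of all tuples formed from its entries. Colors are comparable between graphs, and we write $\chi$ for the coloring of every graph.

\paragraph{Invariant Relations.}
A relation of arity at most $3$ is \emph{invariant} if it consists of all tuples whose color lies in a given set. We use the same set of colors when we pass to another graph. Tuples of equal color satisfy the same formulas of $C^4$, even if these use invariant relations as atoms \cite{CFI92,IL90}. Hence every relation of arity at most $3$ defined by such a formula is invariant. Reachability can be expressed with two variables beyond the start vertex and the parameters of the graph in question. For a binary relation $U$, we write $U(u)\coloneqq\{v\mid(u,v)\in U\}$.

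\begin{lemma}\label{la:restrict}
Let $U$ and $E^*$ be invariant relations that define, for each vertex $u$, a graph $G_u$ with vertex set $U(u)$ and edges $\{yy'\mid(u,y,y')\in E^*\}$. Color each vertex $y$ of $G_u$ by $\chi(u,y)$. Suppose that $v\in U(u)$ and $\chi(u,v)=\chi(u',v')$, where $u',v'$ may lie in a second graph. Then $2$-WL does not distinguish the component of $v$ in $G_u$ from the component of $v'$ in $G_{u'}$, and it gives $v$ and $v'$ the same color.
\end{lemma}

\begin{proof}
Call the components $A$ and $A'$. The relation ``$y$ and $t$ lie in one component of $G_u$'' is invariant. So by \eqref{eq:stable}, for $y,y'\in A$, the color $\chi(u,y,y')$ determines the multiset $\{\!\{(\chi(u,y,t),\chi(u,t,y'))\mid t\in A\}\!\}$, and in the same way for $A'$. Hence $\chi(u,\cdot,\cdot)$ on $A$ and $\chi(u',\cdot,\cdot)$ on $A'$ are jointly stable under $2$-WL. They refine the initial coloring, and they agree on $(v,v)$ and $(v',v')$.
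\end{proof}

The conclusion persists if we add to both graphs a vertex with a new color whose neighbors are determined by the vertex colors.

\paragraph{Known Results.}
We rely on three theorems about the algorithm.

\begin{theorem}[\cite{GMRV26}]\label{thm:planar}
$2$-WL identifies every planar graph. It also identifies every vertex-colored $3$-connected planar graph, and two vertices of such a graph that receive the same color lie in the same orbit of its automorphism group.
\end{theorem}

\begin{theorem}[{\cite[Lemma 23]{KPS19}}]\label{thm:tutte}
An equitable partition of a $3$-connected planar graph is discrete if three vertices of one face are singletons.
\end{theorem}

\begin{theorem}[\cite{KN22a}]\label{thm:separators}
Let $G$ and $H$ be $2$-connected graphs, and suppose that a pair of vertices of $G$ and a pair of vertices of $H$ have the same $2$-WL color. If the first pair separates $G$, then the second separates $H$.
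\end{theorem}

\section{Planar Neighborhoods}\label{sec:local}

For the sphere, Theorem~\ref{thm:main} follows from Theorem~\ref{thm:planar}. From here to the end of Section~\ref{sec:pair}, let $G$ be a $3$-connected arc-colored graph, embedded in a surface $\Sigma$ other than the sphere so that \eqref{eq:width} holds. We take $w_0\ge400$.

A set $X\subseteq V(G)$ is \emph{local at $u$} if $u\in X$, the graph $G[X]$ is connected, and all vertices of $X$ have face-distance at most $\rho$ from $u$, for some $\rho$ with $4\rho+4<w$.

\begin{lemma}\label{la:disc}
Let $X$ be local at $u$. Then $G-X$ has exactly one non-planar component $Z$. Moreover, $G/Z$ is planar and all cycles of $G-Z$ are contractible.
\end{lemma}

\begin{proof}
Let $L$ be the subgraph induced by the vertices of all faces that meet $X$. It is connected. For each $x\in V(L)$, fix a curve $\gamma_x$ from $u$ to $x$ made of at most $\rho+1$ face arcs. For an edge $xy$ of $L$, the curves $\gamma_x$, $xy$, and $\gamma_y^{-1}$ form a closed curve of at most $2\rho+3<w$ face arcs, which is contractible. Hence
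\begin{equation}\label{eq:homotopy}
 \text{every walk from $x$ to $y$ in $L$ is homotopic to $\gamma_x^{-1}\gamma_y$.}
\end{equation}
In particular, closed walks in $L$ are contractible. As $\Sigma$ is not the sphere, $L$ has a face $R$ that is not a disc. Let $W$ be a boundary walk of $R$, and push it slightly into $R$. We obtain a contractible simple closed curve, which bounds a disc $\Delta$. One side of the curve contains $L$. The other side lies in $R$ and is not a disc, since $R$ is not. So $\Delta$ contains $\Sigma\setminus R$.

Every face of $G$ at a vertex of $X$ is also a face of $L$. Therefore $W$ avoids $X$. Let $Z_0$ be the subgraph consisting of $W$ and all vertices and edges of $G$ in $R$. It is connected, so it lies in a single component $Z$ of $G-X$. The graph $G-Z$ is drawn in $\Delta$. Hence its cycles are contractible, and all other components of $G-X$ are planar. Now replace $R$ by a disc containing one new vertex adjacent to all vertices of $W$. The result is planar and has $G/Z$ as a contraction.

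It remains to show that $Z_0$ is not planar. Each face of $Z_0$ is either a face of $G$, or it lies in $\Delta$ and has its boundary on $W$. By \eqref{eq:homotopy}, a curve through a face of the second kind between two vertices of $W$ is homotopic to at most $2\rho+2$ face arcs of $G$. So a closed curve that meets $Z_0$ at most twice is homotopic to at most $4\rho+4<w$ face arcs, and is contractible. Thus $Z_0$ has face-width at least $3$, and Fact~\ref{fact:width}(a) applies.
\end{proof}

Now let $X$ be an invariant binary relation such that $X(u)$ is local at $u$ for every $u$. Let $Z(u)$ be the non-planar component of $G-X(u)$, and let $Y(u)$ be the union of the blocks of $G-Z(u)$ that contain $u$. We call such a block a \emph{patch at $u$} if it has at least three vertices. For a patch $\beta$, let $M_\beta$ be the graph obtained from $G$ by identifying all vertices outside $\beta$ to one vertex $z$.

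\begin{lemma}\label{la:patch}
\begin{enumerate}[label=(\arabic*)]
 \item The relation $Y$ is invariant.
 \item For every patch $\beta$, the graph $M_\beta$ is $3$-connected and planar. Its faces that avoid $z$ are exactly the faces of $G$ contained in $\beta$.
 \item Let $v\ne u$ lie in a patch $\beta$ at $u$, and let $\chi(u,v)=\chi(u',v')$ for $u',v'\in V(G)$. Then $v'$ lies in a patch $\beta'$ at $u'$. Moreover, there is an isomorphism $M_\beta\to M_{\beta'}$ that fixes $z$, maps $(u,v)$ to $(u',v')$, and maps $\chi(u,\cdot)$ to $\chi(u',\cdot)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Lemma~\ref{la:restrict} and Theorem~\ref{thm:planar}, the color $\chi(u,v)$ determines whether the component of $v$ in $G-X(u)$ is planar. So $Z$ is invariant. A vertex $y\notin Z(u)$ lies in $Y(u)$ if and only if, for every $t\notin\{u,y\}$, it is reachable from $u$ in $G-Z(u)-t$. This takes four variables.

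(2) Every component of $G-Z(u)-\beta$ has only one neighbor in $\beta$, and so it has a neighbor in $Z(u)$. Hence $G-\beta$ is connected and $M_\beta$ is a contraction of $G/Z(u)$, which is planar. Deleting $z$ and one further vertex leaves $M_\beta$ connected because $\beta$ is $2$-connected. Deleting two vertices of $\beta$ leaves it connected because $G$ is $3$-connected.

A cycle in $\beta$ is induced and non-separating in $M_\beta$ if and only if it is so in $G$. The faces of $G$ have this property. Conversely, let $C$ be such a cycle. By Lemma~\ref{la:disc}, it bounds a disc. The connected graph $G-V(C)$ lies on one side of $C$, and this side is not the disc, since $G$ is not planar. So the disc is a face.

(3) The sets $\beta\setminus\{u\}$, for the blocks $\beta$ at $u$, are the components of $G[Y(u)\setminus\{u\}]$. Apply Lemma~\ref{la:restrict} to the components of $v$ and $v'$. A vertex $y\in\beta\setminus\{u\}$ is adjacent to $z$ if and only if it has a neighbor outside $Y(u)$. So $\chi(u,y)$ determines whether $y$ is adjacent to $u$ and to $z$. Also, $u$ is adjacent to $z$ if and only if its degree exceeds its number of neighbors in $\beta$, and these numbers are the same for $u'$ and $\beta'$. Hence $2$-WL does not distinguish the colored graphs $M_\beta$ and $M_{\beta'}$, and it gives $v$ and $v'$ the same color. Now use (2) and Theorem~\ref{thm:planar}.
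\end{proof}

\section{Defining the Faces}\label{sec:faces}

\subsection{Faces with Few Branch Vertices}

For a set $\CU$ of faces, let $G_\CU$ be the union of their boundary cycles. Let $\Br(\CU)$ be the set of \emph{branch vertices}, that is, the vertices of degree at least $3$ in $G_\CU$. Put
\[d\coloneqq\lfloor(w-9)/8\rfloor.\]
Since $w\ge400$, we have $d\ge12$ and $d/6\ge w/50$.

\begin{lemma}\label{la:degenerate}
Every non-empty set $\CU$ of faces contains a face with at most $2d$ vertices in $\Br(\CU)$.
\end{lemma}

\begin{proof}
Suppose not. Each branch vertex $x$ lies on at least two faces of $\CU$. Order them cyclically around $x$, and join the centers of consecutive ones by a curve that passes close to $x$. Keeping one edge of each parallel class, we get a graph $J$ on $\CU$ that is drawn in $\Sigma$. Two faces share at most two vertices, so $J$ has minimum degree at least $d$. A cycle of length $\ell$ in $J$ is homotopic to a closed curve of $\ell$ face arcs. So all cycles of $J$ shorter than $w$ are contractible.

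Let $r\coloneqq\lfloor(w-2)/2\rfloor$, and let $B_i$ be the ball of radius $i$ around a fixed vertex of $J$. The fundamental cycles of a breadth-first tree of $J[B_r]$ have length at most $2r+1<w$. Hence $J[B_r]$ lifts to the universal cover of $\Sigma$ and is planar. For $1\le i\le r$, we get $d|B_{i-1}|/2\le|E(J[B_i])|\le3|B_i|$. Therefore $|\CU|\ge(d/6)^r$. On the other hand, $d|\CU|/2\le3|\CU|+3g$. So
\[g\ge(d/6-1)|\CU|\ge(d/6)^r\ge(w/50)^{w/2-2},\]
contrary to \eqref{eq:width}.
\end{proof}

\subsection{Invariance of the Faces}

Two vertices are \emph{cofacial} if they lie on a common face.

\begin{theorem}\label{thm:cofacial}
The relation of being cofacial is invariant.
\end{theorem}

\begin{proof}
Let $\CU_0$ be the set of all faces. Obtain $\CU_{i+1}$ from $\CU_i$ by removing all faces with at most $2d$ vertices in $\Br(\CU_i)$, and say that these have \emph{rank} $i$. By Lemma~\ref{la:degenerate}, every face has a rank. It is the least $i$ for which the face has at most $2d$ vertices in $\Br(\CU_i)$. For $u\ne v$, let $c_i(u,v)$ be the number of faces of rank $i$ that contain $u$ and $v$. It suffices to show that $\chi(u,v)$ determines $c_i(u,v)$, which we do by induction on $i$.

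An edge $uv$ belongs to $G_{\CU_j}$ if and only if $c_0(u,v)+\dots+c_{j-1}(u,v)<2$. By induction, the graphs $G_{\CU_j}$ and the sets $\Br(\CU_j)$ are thus invariant for all $j\le i$. So the colors of the vertices of a face determine whether it has rank $i$.

Let $X(u)$ consist of $u$ and all vertices reachable from $u$ by a path in $G_{\CU_i}$ with at most $2d$ vertices in $\Br(\CU_i)$. The relation $X$ is invariant. A path of $G_{\CU_i}$ without inner branch vertices runs along one face of $\CU_i$. So all vertices of $X(u)$ have face-distance at most $2d+1$ from $u$. Since $4(2d+1)+4<w$, the set $X(u)$ is local at $u$.

Suppose that $\chi(u,v)=\chi(u',v')$ and $c_i(u,v)>0$. Every face of rank $i$ through $u$ and $v$ is contained in $X(u)$. Being a cycle, it lies in the unique patch $\beta$ at $u$ that contains $v$. By Lemma~\ref{la:patch}, there is an isomorphism that maps these faces injectively to faces of $G$ through $u'$ and $v'$. It preserves vertex colors, so the images have rank $i$. Hence $c_i(u,v)\le c_i(u',v')$, and equality follows by symmetry.
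\end{proof}

We write $\Lambda(x;y,y')$ if $yy'$ is an edge of the link of $x$.

\begin{corollary}\label{cor:link}
The relation $\Lambda$ is invariant. Consequently, $\chi(x,y,y')$ determines the distance between $y$ and $y'$ along the link of $x$.
\end{corollary}

\begin{proof}
Let $y,y'\ne x$ be adjacent and both cofacial with $x$. We show that $\Lambda(x;y,y')$ holds if and only if $G-\{x,y,y'\}$ is connected. The corollary then follows from Theorem~\ref{thm:cofacial} and from Theorem~\ref{thm:separators} applied to the $2$-connected graphs $G-x$.

If $\Lambda(x;y,y')$ holds, the three vertices lie on a face $F$. The graph $G-V(F)$ is connected and every vertex of $F$ has a neighbor in it. So $G-\{x,y,y'\}$ is connected. Otherwise, $yy'$ is a chord of the link. Join $x$ to $y$ and to $y'$ through faces at $x$, and close the curve along the chord. This simple closed curve consists of three face arcs, so it bounds a disc. The link has vertices on both of its sides. Hence $\{x,y,y'\}$ separates $G$.
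\end{proof}

\section{Identifying the Graph}

\subsection{Two Vertices That Fix the Graph}\label{sec:pair}

For vertices $u,v$, let $\CP_{u,v}$ be the partition of $V(G)$ according to the colors $\chi(u,v,\cdot)$. Both $u$ and $v$ are singletons. By \eqref{eq:stable}, the class of $x$ determines the multiset
\begin{equation}\label{eq:pairs}
 \{\!\{(\chi(u,v,t),\chi(x,t))\mid t\in V(G)\}\!\}.
\end{equation}
In particular, $\CP_{u,v}$ is equitable. Also, if $a$ is a singleton, the class of $x$ determines $\chi(a,x)$. We call the pair $(u,v)$ \emph{good} if three vertices of one face are singletons of $\CP_{u,v}$.

\begin{lemma}\label{la:propagate}
If $(u,v)$ is good, then $\CP_{u,v}$ is discrete.
\end{lemma}

\begin{proof}
Let $X(a)$ be the set of vertices cofacial with $a$. This set is local at $a$, and $X$ is invariant by Theorem~\ref{thm:cofacial}. The faces at $a$ form a $2$-connected graph containing all edges at $a$. So $Y(a)$ is a single patch and contains these faces.

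Suppose that $a$ is one of three singletons on a face. By Lemma~\ref{la:patch}(1), the set $Y(a)$ is a union of classes. Together with $\{z\}$, they form an equitable partition of $M_{Y(a)}$. It is discrete by Lemma~\ref{la:patch}(2) and Theorem~\ref{thm:tutte}. So all faces at $a$ consist of singletons. The same argument now applies to every neighbor of $a$, and $G$ is connected.
\end{proof}

\begin{lemma}\label{la:good}
If $w_0$ is a sufficiently large constant, then there is a good pair.
\end{lemma}

\begin{proof}
Suppose there is none.

\begin{claim}\label{cl:uniform}
All faces have the same size $s\in\{3,4\}$ and the same multiset of vertex degrees. If $s=4$, opposite vertices of a face have equal degrees.
\end{claim}

\begin{claimproof}
Let $u,y,v$ be consecutive on a face of size at least $5$. This is the only face containing $u$ and $v$. So $y$ is the only neighbor of $u$ with $\Lambda(u;y,v)$, and $(u,v)$ is good. Hence all faces have size at most $4$.

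Let $v$ lie on the link of $x$, and let $y,y'$ be its two neighbors on the link. The set $\{y,y'\}$ is a union of classes of $\CP_{x,v}$, and $x,v,y$ lie on a face. Since $(x,v)$ is not good, $y$ and $y'$ are in one class. So they have the same degree, and either both or neither are adjacent to $x$.

Apply this to an edge $xv$, in both orders. It shows that the two faces at the edge have the same size and the same degrees. The first assertion follows, as the dual graph is connected. For the second, let $v$ be opposite to $x$ on a face.
\end{claimproof}

Give every corner at a vertex $y$ the angle $2\pi/\deg(y)$. Let $\kappa$ be the angle sum of a face minus $(s-2)\pi$, which by Claim~\ref{cl:uniform} does not depend on the face. Let $f$ be the number of faces. Euler's formula gives $f\kappa=2\pi(2-g)$. It also shows that a cycle of length $\ell$ bounding a disc with $f'$ faces has inner angle sum
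\begin{equation}\label{eq:gb}
 (\ell-2)\pi+f'\kappa.
\end{equation}

\begin{claim}
$\kappa\le0$.
\end{claim}

\begin{claimproof}
Otherwise $g=1$ and $f=2\pi/\kappa$. If $s=4$ and the degrees are $p,q,p,q$, then $2/p+2/q>1$, so $p,q\le5$. Now let $s=3$, with degrees $p\le q\le r$, so that $1/f=1/p+1/q+1/r-1/2$. If $1/p+1/q\ge1/2$, then $f\le r$. Then all faces contain one vertex and $\Sigma$ is a disc, which is absurd. So $1/p+1/q\le1/3+1/7$, and hence $r<42$. In both cases only finitely many degree patterns remain, and $f$ is bounded by an absolute constant. Since $w\le f$, this is impossible for large $w_0$.
\end{claimproof}

Let $x$ be a vertex of maximum degree $m$, and let $u$ be a neighbor of $x$ of least degree. Let $v$ be the neighbor of $x$ that is $j\coloneqq\lceil m/2\rceil-1$ corners away from $u$. The distance $\lambda$ between $u$ and $v$ on the link of $x$ is less than half the length of the link.

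Suppose that $x$ is the only common neighbor of $u$ and $v$ that has degree $m$ and on whose link they have distance $\lambda$. Then $x$ is a singleton of $\CP_{u,v}$ by Corollary~\ref{cor:link}. There is exactly one vertex $y$ with $\Lambda(x;u,y)$ that has distance $\lambda-1$ from $v$ on the link of $x$. It is defined from $u$ and $v$ with the four variables $u,v,x,y$, so it is a singleton too. As $u,x,y$ lie on a face, $(u,v)$ is good.

Hence there is a second such common neighbor $x'$. The cycle $u,x,v,x'$ is contractible and bounds a disc. Its inner angles at $x$ and $x'$ are at least $2\pi j/m\ge\pi-2\pi/m$. Its inner angles at $u$ and $v$ are at least $2\pi/\deg(u)\ge2\pi/m$ and $2\pi/\deg(v)\ge2\pi/m$. By \eqref{eq:gb}, the sum is at most $2\pi$. So we have equality throughout, which gives $\kappa=0$ and $\deg(u)=m$. All neighbors of $x$ therefore have degree $m$, and $G$ is $m$-regular by Claim~\ref{cl:uniform}.

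Thus $(s,m)$ is $(3,6)$ or $(4,4)$, and the universal cover of $G$ is the triangular or the square lattice. Let $a,b$ be consecutive neighbors of the origin in the lattice. Redefine $u$ and $v$ as the images of $0$ and $2a+b$. In the lattice, there are two walks of length $2$ from $a$ to $2a+b$, one from $b$, and none from any other neighbor of $0$. The same holds in $G$, because closed walks of length at most $6$ are contractible. So the images of $a$ and $b$ are singletons of $\CP_{u,v}$, and $(u,v)$ is good. This is the final contradiction.
\end{proof}

\begin{theorem}\label{thm:3connected}
Let $H$ be any arc-colored graph, and let $a,b\in V(G)$ and $a',b'\in V(H)$ satisfy $\chi(a,b)=\chi(a',b')$. Then there is an isomorphism from $G$ to $H$ that maps $(a,b)$ to $(a',b')$. In particular, $3$-WL identifies $G$.
\end{theorem}

\begin{proof}
By Lemmas~\ref{la:propagate} and~\ref{la:good}, some partition $\CP_{u,v}$ is discrete. By \eqref{eq:stable}, there is $u'$ with $\chi(a,b,u)=\chi(a',b',u')$. Again by \eqref{eq:stable}, there is $v'$ with $\chi(u,v,a)=\chi(u',v',a')$ and $\chi(u,v,b)=\chi(u',v',b')$. The colors $\chi(u,v,\cdot)$ are pairwise distinct and form the same multiset as the colors $\chi(u',v',\cdot)$. Matching them defines a bijection that maps $(a,b)$ to $(a',b')$. By \eqref{eq:pairs}, it preserves the color of every pair.
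\end{proof}

\subsection{Graphs of Low Connectivity}

The general reductions to $3$-connected graphs \cite{KPS19,KN22a} are formulated for minor-closed classes. Our class is not minor-closed, so we give a direct argument.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G$ satisfy the hypothesis on a surface other than the sphere, and let $K$ be as in Fact~\ref{fact:width}(c).

\begin{claim}
The set $V(K)$ is invariant.
\end{claim}

\begin{claimproof}
Let $A$ be the adjacency matrix of $G$, let $n\coloneqq|V(G)|$, and let $R\coloneqq(I-A/n)^{-1}$. The entries of $R$ are weighted counts of walks, so they are determined by the pair colors. For $u,y\notin S$, the Schur complement $R_{uy}-R_{uS}R_{SS}^{-1}R_{Sy}$ is the corresponding count in $G-S$. So for $|S|\le2$, the pair colors among $S\cup\{u,y\}$ determine whether $S$ separates $u$ from $y$. Let $U(u)$ be the set of all $y$ that are not separated from $u$ by at most two other vertices. Then $U$ is invariant.

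Let $G_u$ be the graph on $U(u)$ in which two vertices are adjacent if $G$ joins them by a path with no inner vertex in $U(u)$. It is connected. By Lemma~\ref{la:restrict} and Theorem~\ref{thm:planar}, the color of $u$ determines whether $G_u$ is planar. If $u\in V(K)$, then $V(K)\subseteq U(u)$ and $G_u$ contains a subdivision of $K$. So $G_u$ is not planar.

Now let $u$ lie in a component $C$ of $G-V(K)$, so that $U(u)\subseteq C\cup N(C)$. Every component of $G-U(u)$ has at most two neighbors. Indeed, otherwise one of its vertices would have three paths to $U(u)$, disjoint except for their start, and would itself lie in $U(u)$. Hence $G_u$ is a minor of $G[C\cup N(C)]$ with the vertices of $N(C)$ joined. So $G_u$ is planar.
\end{claimproof}

Let $H$ be a graph that $3$-WL does not distinguish from $G$. The edge set of $K$ is invariant as well. Let $K'$ be the graph defined in $H$ by the same colors, and color the vertices and arcs of $K$ and $K'$ by $\chi$. The restrictions of $\chi$ to triples in $K$ and in $K'$ are jointly stable. By Theorem~\ref{thm:3connected}, there is an isomorphism $\varphi\colon K\to K'$ that preserves $\chi$ on vertices and arcs. Since $C^4$ can express it, the components of $H-V(K')$ also have at most two neighbors, and two such neighbors are adjacent in $K'$.

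Let $C$ be a component of $G-V(K)$, let $a\in N(C)$, and let $v\in C$. For $y\in C$, the color $\chi(a,y)$ determines whether $y$ is adjacent to $a$ and whether it has another neighbor in $K$. Consider the planar graph formed by $C$ and its edges to $N(C)$, with $a$ and the possible second neighbor marked. The marks can be encoded by many pendant vertices. By Lemma~\ref{la:restrict} and Theorem~\ref{thm:planar}, the color $\chi(a,v)$ therefore determines the isomorphism type of this marked graph, in $G$ and in $H$ alike.

Finally, $\chi(a,b)$ determines, for each color, the number of vertices $v$ for which $\chi(a,v)$ has this color and the component of $v$ has neighborhood $\{a,b\}$. This includes the case $a=b$. So $\{a,b\}$ and $\{\varphi(a),\varphi(b)\}$ carry equally many components of each marked type. Hence $\varphi$ extends to an isomorphism from $G$ to $H$.
\end{proof}

\section{Graphs Below the Threshold}

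In this section, we prove Theorem~\ref{thm:lower}. Fix $w\ge3$ and a prime $p$ with $2w<p\le4w$.

\subsection{A Gadget with Two Independent Reflections}

Let $\Gamma_0$ be the group of all $2\times2$ matrices $I+tM$ over $\FF_p[t]/(t^{2w+1})$. It has order $p^{8w}$. It has exponent $p$, because $(I+tM)^p=I+t^pM^p=I$. Put
\[x_0\coloneqq\begin{pmatrix}1&t\\0&1\end{pmatrix},\qquad z_0\coloneqq\begin{pmatrix}1&0\\t&1\end{pmatrix},\qquad y_0\coloneqq x_0^{-1}z_0.\]
Consider a product of $\ell$ non-trivial powers of $x_0$ and $z_0$ in alternation, where $1\le\ell\le2w$. Its coefficient of $t^\ell$ is a non-zero multiple of a matrix unit. So no such product equals $I$.

Let $\Gamma\le\Gamma_0^4$ be generated by
\[x\coloneqq(x_0,x_0,x_0^{-1},x_0^{-1})\qquad\text{and}\qquad y\coloneqq(y_0,y_0^{-1},y_0,y_0^{-1}),\]
and let $z\coloneqq xy$. Then $|\Gamma|\le p^{32w}$, and $x$, $y$, and $z$ have order $p$. Permuting the coordinates gives two commuting automorphisms $\sigma_x$ and $\sigma_y$ of $\Gamma$. The first inverts $x$ and fixes $y$. The second inverts $y$ and fixes $x$.

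Let $T$ be the Cayley graph of $\Gamma$ with edges from $\gamma$ to $\gamma x$ and to $\gamma y$, with every edge subdivided once. The cosets of $\langle x\rangle$ and $\langle y\rangle$ give \emph{$x$-cycles} and \emph{$y$-cycles} of length $2p$. Each coset $\gamma\langle z\rangle$ gives a closed walk through $\gamma,\gamma x,\gamma z,\gamma zx,\dots$, which we call a \emph{$z$-cycle}. Each edge lies on one $z$-cycle, and each $\gamma\in\Gamma$ lies on the $z$-cycles of $\gamma\langle z\rangle$ and $\gamma x^{-1}\langle z\rangle$. Let $\CN$ be the multigraph on the cosets of $\langle z\rangle$ in which each $\gamma$ is an edge joining these two cosets.

\begin{lemma}\label{la:girth}
The multigraph $\CN$ has no cycle of length less than $w$.
\end{lemma}

\begin{proof}
A cycle of length $\ell<w$ gives a relation $x^{e_1}z^{f_1}\cdots x^{e_\ell}z^{f_\ell}=1$ with all $e_i=\pm1$. Since the cycle does not backtrack, $f_i\not\equiv0\pmod p$ whenever $e_{i+1}\ne e_i$. Merge adjacent powers of $x$, whose exponents then have absolute value at most $\ell<p$. The first coordinate is now an alternating product of at most $2w$ non-trivial powers of $x_0$ and $z_0$ that equals $I$. This is impossible.
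\end{proof}

In particular, the $z$-cycles are cycles, and any two share at most one vertex. Gluing discs to all $x$-, $y$-, and $z$-cycles gives a closed surface.

The $x$-cycle and the $y$-cycle through $1\in\Gamma$ are the two \emph{ports} of $T$. Each port has two \emph{poles}, namely $1$ and the vertex opposite to it, which split the port into two \emph{halves} of length $p$. The maps $\sigma_x$ and $\sigma_y$ are automorphisms of the graph $T$ that permute the $x$-cycles and the $y$-cycles. Each of them exchanges the halves of one port and fixes the other port pointwise. They need not preserve the $z$-cycles, and this is the freedom we exploit.

\subsection{The Construction}

Let $B$ be a connected cubic graph on the vertex set $\{1,\dots,N\}$, and let $q\colon V(B)\to\FF_2$. For each edge $e$ of $B$, take two copies $T_{e,0}$ and $T_{e,1}$ of $T$. Assign their $x$-ports to one end of $e$ and their $y$-ports to the other.

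Let $b$ be a vertex of $B$ with edges $e_1,e_2,e_3$, with indices modulo $3$. Add three vertices $c_1,c_2,c_3$. For all $i$ and $j$, consider the port of $T_{e_i,j}$ assigned to $b$. Join its pole $1$ to $c_i$ and its other pole to $c_{i+1}$ by new paths of length $p$, called \emph{spokes}. The resulting graph is the \emph{skeleton}.

For each $a\colon\{e_1,e_2,e_3\}\to\FF_2$ with $a(e_1)+a(e_2)+a(e_3)=q(b)$, we define a cycle of length $9p$, the \emph{polygon} $(b,a)$. For each $i$, it runs from $c_i$ to $c_{i+1}$ along two spokes and one half of the port of $T_{e_i,a(e_i)}$. Exactly two functions $a$ take a given value on $e_i$, and we give them different halves.

Glue discs to all polygons, all $z$-cycles, and all $x$- and $y$-cycles other than the ports. At a port, two polygons replace the disc that was there before. At $c_{i+1}$, the four polygons correspond to the four values of $(a(e_i),a(e_{i+1}))$, and they close up in a single cycle. So we obtain a closed connected surface. Its Euler genus is at most the number of edges of the skeleton, which is $O(N\cdot(4w)^{32w})$.

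To \emph{fill} a disc bounded by a cycle $C_0$ \emph{to depth $h$}, draw concentric copies $C_1,\dots,C_h$ of $C_0$ in it and join corresponding vertices of consecutive copies. We call $C_h$ the \emph{cap}. Fill the discs of the $x$- and $y$-cycles to depth $w$, and fill each polygon $(b,a)$ to depth $w+b$. The discs of the $z$-cycles remain faces. Call the resulting graph $G_q$.

\begin{lemma}\label{la:lower-width}
The embedding of $G_q$ is polyhedral and has face-width at least $w$. In particular, $G_q$ is $3$-connected.
\end{lemma}

\begin{proof}
All degrees are at least $3$, and all faces are bounded by cycles. Two $z$-cycles share at most one vertex. Any other face meets the skeleton in nothing or in one edge. If a $z$-cycle contains both ends of an edge, then it contains the edge, since one end is a subdivision vertex. So the embedding is polyhedral.

Consider a closed curve of fewer than $w$ face arcs. If it meets a face bounded by a cap, it cannot reach the skeleton, so it stays in one disc. Otherwise, project it radially out of the filled discs. This gives a homotopic curve of fewer than $w$ arcs, each within one edge of the skeleton or within the disc of one $z$-cycle. It cannot traverse a spoke, because $p>w$. So it lies in a tree of spokes, or it can be retracted into the $z$-discs of a single copy of $T$. In the latter case, it corresponds to a closed walk of length less than $w$ in $\CN$. By Lemma~\ref{la:girth}, the curve is contractible.
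\end{proof}

\subsection{Indistinguishability}

\begin{lemma}\label{la:noniso}
If $G_q\cong G_{q'}$, then $\sum_bq(b)=\sum_bq'(b)$.
\end{lemma}

\begin{proof}
The vertices of degree $3$ induce the caps and some isolated vertices. The caps of the polygons are those of length $9p$. The cap of $(b,a)$ has distance $w+b$ from the nearest vertex of degree greater than $4$, and the polygon consists of the vertices at this distance from the cap. So an isomorphism maps the polygons at $b$ to the polygons at $b$.

Let $e=bb'$ be an edge. The polygons $(b,a)$ and $(b',a')$ intersect if and only if $a(e)=a'(e)$, and then they share the vertex $1$ of $T_{e,a(e)}$. So there is $\delta(e)\in\FF_2$ such that the isomorphism adds $\delta(e)$ to the value on $e$ of every polygon at $b$ or $b'$. Hence $q'(b)=q(b)+\sum_{e\ni b}\delta(e)$ for all $b$. Summing over $b$ counts every edge twice.
\end{proof}

Let $\mathfrak X_q$ be the structure whose elements are the polygons $(b,a)$, colored by $b$. For each edge $e$, it has a binary relation that holds for two polygons at ends of $e$ if they take the same value on $e$. These are the structures of Cai, F\"urer, and Immerman, restricted to their middle vertices.

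\begin{theorem}[\cite{CFI92}]\label{thm:cfi}
For every $m$, there is a connected cubic graph $B$ with $O(m)$ vertices such that all structures $\mathfrak X_q$ satisfy the same sentences of $C^m$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We name each vertex of $G_q$ by a label and at most two polygons. A vertex in a filled polygon, but in no copy of $T$, is named by this polygon and labeled by its position in the disc.

Now consider the vertices of $T_{e,j}$, including its filled $x$- and $y$-cycles. Fix once and for all one half of each port of $T$. Take a polygon at each end of $e$, both with value $j$ on $e$. Exactly one of the four maps in $\langle\sigma_x,\sigma_y\rangle$, viewed as an isomorphism from $T$ to $T_{e,j}$, sends the two fixed halves into these two polygons. It extends to the filled cycles. We name a vertex by the two polygons and label it by $e$ and its preimage under this map.

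Replacing one of the two polygons by the other possible choice composes the map with $\sigma_x$ or $\sigma_y$. So whether two names denote equal or adjacent vertices depends only on their labels and on the equalities and relations of $\mathfrak X_q$ among their polygons. The number of names of a vertex depends only on the label of any one of them. None of these rules depends on $q$. Replacing each variable by two variables thus translates every $C^{k+1}$-sentence about $G_q$ into a $C^{2k+2}$-sentence about $\mathfrak X_q$, uniformly in $q$.

Choose $B$ by Theorem~\ref{thm:cfi} with $m=2k+2$, and choose $q,q'$ with different sums. Then $k$-WL does not distinguish $G_q$ from $G_{q'}$, although they are not isomorphic by Lemma~\ref{la:noniso}. Lemma~\ref{la:lower-width} and $N=O(k)$ give the remaining assertions.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:threshold}]
For $w\ge(2+\varepsilon)\log g/\log\log g$, we have
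\[(w/2-2)\log(w/50)\ge(1+\varepsilon/2-o(1))\log g,\]
so \eqref{eq:width} holds for large $g$. For $3\le w\le\varepsilon\log g/\log\log g$ and large $g$, we have $4w\le\log g$ and hence $(4w)^{32w}\le g^{32\varepsilon}$. Theorem~\ref{thm:lower} then applies with $k=\Omega(g^{1-32\varepsilon})$, and smaller $w$ follow by monotonicity.
\end{proof}

\section{Conclusion}

The WL dimension of graphs embedded in a surface of Euler genus $g$ has two regimes, separated at face-width $\Theta(\log g/\log\log g)$. Well below this value, the dimension can be almost linear in $g$. Above it, $3$-WL identifies every graph. For $3$-connected graphs, it also recovers which vertices share a face and determines the orbits on pairs.

The main open question is whether $2$-WL suffices above the threshold, as it does in the plane. Our proof uses the additional dimension to single out a planar neighborhood in Lemma~\ref{la:patch}, and again to fix two vertices in Lemma~\ref{la:good}. A local version of the classification of edge colors in \cite{KN22b} may be a way to avoid the first use. It also remains open to find the exact constant in the threshold, which lies between $1/32$ and $2$.

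\end{document}
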